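# Counting the derived sequences of a substitutive sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the number of derived sequences of a non-periodic primitive substitutive sequence is the largest exponent of a power among its prefixes, up to a factor subexponential in the number $d$ of letters. For substitutions whose images have length at most a fixed $\ell\ge 8$, the maximum of this number is $\ell^{(2+o(1))d}$. For fixed points it is $\exp((1+o(1))\sqrt{d\log d})$.

## 1. Introduction

The aim of this paper is to give a sharp quantitative form of a theorem of F. Durand [5]: a minimal sequence is primitive substitutive exactly when it has finitely many derived sequences. We ask how many there can be when the substitution has $d$ letters and images of length at most $\ell$.

Durand made his proof effective, and extended it to uniformly recurrent morphic sequences, in [6, 7]. The method counts all the morphisms that could relate two alphabets of return words. It gives a bound doubly exponential in $d$, and we know of no better general bound. C. Holton and L. Zamboni [9] extended the finiteness to arbitrary factors. Good bounds are available for special families: K. Klouda, K. Medková, E. Pelantová and Š. Starosta [12] treated fixed points of Sturmian morphisms, and K. Medková, E. Pelantová and L. Vuillon [15] treated complementary symmetric Rote sequences.

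Our main result says that *many derived sequences can only come from a high power at the beginning of the sequence, or from a rational matrix with roots of unity of high order among its eigenvalues*. Both causes do occur. This gives a singly exponential bound with the optimal exponent $2d$. For substitutions of constant length the optimal exponent is $d$, and for fixed points the maximum has the logarithmic growth of Landau's function.

The main tool is a semilinear operator over the field of Hahn series. We borrow from the theory of Mahler equations the reduction to a constant matrix (J. Roques [16]) and the computation of valuations by Newton polygons (see [3]). The matrix of the operator is a formal version of the spectral cocycle of [2]. Periods of Landau type were found for free group automorphisms by G. Levitt and M. Lustig [13].

Section 2 fixes the notation and states the theorems. Section 3 proves the lower bounds. Section 4 studies powers and return words, and places the sequence on the real line. Section 5 treats the operator. Section 6 proves the upper bound, first for a fixed point and then for its image. Section 7 lists what remains open.

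## 2. Definitions, notations

### 2.1. Words and substitutions

We use the terminology of [5]. Throughout, $(\zeta,\mathcal A,\alpha)$ is a primitive substitution, so $\zeta(\alpha)$ begins with $\alpha$. It has at most $d$ letters and its images have length at most $\ell$, where $d,\ell\ge2$. Its fixed point is $X$, the map $\phi$ is letter to letter, and **$Y=\phi(X)$ is assumed non-periodic**. We write $M$ for the incidence matrix, $\lambda$ for its Perron eigenvalue, and
$$S_n=\max_a|\zeta^n(a)|,\qquad I_n=\min_a|\zeta^n(a)|.$$
A factor is *right special* if it can be followed by two different letters.

### 2.2. Return words

Let $u$ be a non-empty prefix of $Y$. Cutting $Y$ at the occurrences of $u$ gives the *return words* over $u$, whose set is $\mathcal H_{Y,u}$. Numbering them $1,2,\dots$ in order of first appearance gives the *derived sequence* $\mathcal D_u(Y)$. We put
$$N(Y)=\operatorname{Card}\{\mathcal D_u(Y)\},\qquad E(Y)=\max\{k:\ v^k\text{ is a prefix of }Y\text{ for some non-empty }v\}.$$

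Let $g(d)$ be the largest order of a permutation of $d$ points, and $H(d)$ the largest finite order in $GL_d(\mathbb Z)$. By theorems of Landau and of Levitt and Nicolas (see [14]),
$$\log g(d)\sim\log H(d)\sim\sqrt{d\log d}.$$
Companion matrices show that, for a non-zero rational polynomial of degree at most $d$, the orders of its roots of unity have least common multiple at most $H(d)$.

**Theorem 2.1.** *There is an absolute constant $c$ such that*
$$E(Y)-1\ \le\ N(Y)\ \le\ (d\ell)^c\,H(d)^4\,E(Y).$$
*If $Y=X$, then $H(d)^4$ can be replaced by $H(d)$.*

Let $N_{\rm sub}(d,\ell)$ be the maximum of $N(Y)$ over all $Y$ as above. Define $N_{\rm cst}(d,\ell)$ in the same way with $\zeta$ of constant length, and $N_{\rm fix}(d,\ell)$ with $Y=X$.

**Theorem 2.2.** *There is an absolute constant $c$ such that:*

1. $(d\ell)^{-c}\ell^{2d}\le N_{\rm sub}(d,\ell)\le(d\ell)^cH(d)^4\ell^{2d}$, *the lower bound holding for $\ell\ge4$;*
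2. $\ell^{d-1}-2\le N_{\rm cst}(d,\ell)\le(d\ell)^cH(d)^4\ell^{d}$;
3. $g(d-4)\le N_{\rm fix}(d,\ell)\le(d\ell)^cH(d)$, *the lower bound holding for $\ell\ge8$ and $d\ge6$.*

Thus, for fixed $\ell$ in these ranges and $d\to\infty$, the three logarithms are asymptotic to $2d\log\ell$, $d\log\ell$ and $\sqrt{d\log d}$.

### 2.3. Constants and heights

The symbol $\Pi$ denotes a quantity bounded by $(d\ell)^c$, where $c$ is absolute and may change at each occurrence.

*Height* means the absolute logarithmic Weil height. We use its usual bounds for sums, products and quotients, and the following facts.

* A non-zero $t\in\mathbb Q(\lambda)$ of height at most $h$ satisfies $e^{-dh}\le|t|\le e^{dh}$ (Liouville).
* A solvable linear system with at most $\Pi$ unknowns and coefficients of height at most $\Pi$ has a solution of height at most $\Pi$ in the field of its coefficients (Cramer).
* A non-zero algebraic number of degree at most $d^2$ that is not a root of unity has height at least $1/\Pi$ (Dobrowolski [4]).

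## 3. The lower bounds

**Lemma 3.1.** $N(Y)\ge E(Y)-1$.

*Proof.* Let $v^E$ be a prefix with $E=E(Y)$. Then $v$ is primitive. For $1\le j<E$, the word $v^j$ occurs at $0,|v|,\dots,(E-j)|v|$, nowhere between these positions, and not at $(E-j+1)|v|$. So $\mathcal D_{v^j}(Y)$ begins with exactly $E-j$ letters $1$. ∎

For constant length, take $\zeta(a_i)=a_1^{\ell-1}a_{i+1}$ with indices modulo $d$, and let $\phi$ send $a_d$ to $1$ and the other letters to $0$. Then $Y$ begins with $\ell^{d-1}-1$ zeros. Moreover $\zeta^n(a_i)=w_na_{i+n}$ with $w_n$ independent of $i$. Hence every $\phi(w_n)$ is right special and $Y$ is not periodic. This proves the lower bound in Theorem 2.2(2).

To double the exponent, we pass twice through the same chain of letters.

**Proposition 3.2.** *If $\ell\ge4$, then $N_{\rm sub}(d,\ell)\ge\ell^{2d}/\Pi$.*

*Proof.* Let $k$ be least with $\ell^k\ge4d$, and put $m=d-3k-3$. If $m<1$, then $\ell^{2d}\le\Pi$ and there is nothing to prove.

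Take $3k$ letters forming words $B_1,\dots,B_k$ of length $3$, and further letters $a_0,a_1,a_2,e_1,\dots,e_m$. Put $B_{k+1}=e_1a_1a_2$. For $i\le k$, define $\zeta$ on the letters of $B_i$ by cutting $\zeta(B_i)=B_1^{\ell-1}B_{i+1}$ into three equal parts. Put
$$\zeta(a_0)=B_1a_0,\qquad \zeta(a_1)=a_1a_2a_0a_1,\qquad \zeta(a_2)=a_2B_1,$$
$$\zeta(e_j)=e_{j+1}\ \ (j<m),\qquad \zeta(e_m)=a_0e_1a_2a_0 .$$
Let $\alpha$ be the first letter of $B_1$. Under iteration it produces every letter and every letter produces it, so $\zeta$ is primitive. Let $\phi(B_i)=001$ and $\phi(a_2)=1$, and send the remaining letters to $0$.

Call *regular* the triples $B_i$ and the triples $cc'a_2$ with $c\in\{a_0,e_1,\dots,e_m\}$ and $c'\in\{a_1,e_1,\dots,e_m\}$. They all project to $001$. The image of a regular triple is a product of regular triples, unless $c'=e_m$.

In the words $\zeta^n(B_1)$, the letter $e_j$ first appears in the first place of a triple at $n=k+j-1$. It first appears in the second place at $n=k+m+j-1$. So for $n=k+2m-1$, the prefix $\phi\zeta^n(B_1)$ is a power of $001$.

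Its exponent is at least the number of strings of $n$ digits in base $\ell$ without $k$ consecutive digits $\ell-1$. This number is at least $\ell^n(1-n\ell^{-k})\ge\ell^n/2$. Since $n=2d-5k-7$, we get $E(Y)\ge\ell^{2d}/\Pi$.

Finally, $e_ma_2$ occurs in $X$, hence so does $a_0a_2$. The word $a_0a_1$ also occurs. Thus every $\phi\zeta^j(a_0)$ is right special, and $Y$ is not periodic. Lemma 3.1 concludes. ∎

**Proposition 3.3.** *If $d\ge6$, then $N_{\rm fix}(d,8)\ge g(d-4)$.*

*Proof.* Let $\pi$ be a permutation of order $g(d-4)$ of a set $S$ with $d-4$ elements. Let $S_0$ contain exactly one point of each cycle. Add letters $\alpha,\beta,\gamma,o$, all sent to $o$ by $\pi$. Let $\rho$ permute $S$ cyclically, and put $\rho(\alpha)=\rho(\beta)=\gamma$, $\rho(o)=o$ and $\rho(\gamma)\in S$. Put $h(c)=\beta$ for $c\in S\setminus S_0$, and $h(c)=\alpha$ otherwise. The substitution
$$\zeta(c)=h(c)\pi(c)\ \alpha o\ \alpha\rho(c)\ \alpha o$$
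is primitive, and $\zeta(\alpha)=\zeta(\beta)$. Its fixed point is a product of pairs, each beginning with $\alpha$ or $\beta$. Every pair other than $\alpha o$ lies between two pairs $\alpha o$.

After identifying $\beta$ with $\alpha$, the images of the letters are distinct, and only $\zeta(\alpha)$ contains $\gamma$. By induction, $\zeta^n(\alpha)$ occurs in $X=\zeta^n(X)$ only as the image of a letter $\alpha$ or $\beta$.

Put $q_n=\zeta^{n-1}(\alpha)\cdots\zeta(\alpha)$. Then $\zeta^n(c)$ begins with $q_nh(\pi^{n-1}c)$. In particular $\zeta^n(\alpha)q_n$ is right special, so $X$ is not periodic.

The prefix $u_n=\zeta^n(\alpha)q_n\alpha$ occurs at the images of all pairs, except those whose second letter is in $S\setminus\pi^{1-n}(S_0)$. In $\mathcal D_{u_n}(X)$, an exceptional pair merges with the preceding $\alpha o$ into one letter different from $1$. Each remaining pair gives one letter, which is $1$ exactly for the pair $\alpha o$. So the lengths of the runs of $1$ determine $\pi^{1-n}(S_0)$, and this set takes $g(d-4)$ values. ∎

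## 4. Return words of a primitive substitutive sequence

### 4.1. Powers of words

The first lemma records estimates of the kind found in [5, 7].

**Lemma 4.1.**

1. *We have $I_n\le\lambda^n\le S_n\le\ell^{d-1}I_n$ and $2^{1/d}\le\lambda\le\ell$. If $n$ is least with $I_n\ge m\ge1$, then $S_n\le\ell^dm$.*
2. *There is $K\le e^\Pi$ such that, in $X$ and in $Y$, each factor of length $m$ occurs in each factor of length $Km$, and no non-empty $K$-th power occurs.*

*Proof.* Any letter $a$ occurs in $\zeta^k(b)$ for some $k<d$, so $|\zeta^n(a)|\le\ell^{d-1}|\zeta^n(b)|$. The letter $\alpha$ occurs in $\zeta^k(b)$ for all $k\ge d-1$, so $I_d\ge2$. Together with the Perron–Frobenius inequalities, this gives 1.

The sets of two-letter factors of $\zeta^k(\alpha)$, $k\ge1$, increase, and each determines the next. So all two-letter factors of $X$ occur in every $\zeta^{d^2+d}(b)$. A factor of length $m\le I_n$ lies in the $n$-th image of one of them. This gives the recurrence bound with a constant $K'\le e^\Pi$. If $v^{2K'}$ occurred, it would contain all factors of length $|v|+1$, and the sequence would be periodic. ∎

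**Proposition 4.2.** *We have $E(Y)\le(d+1)\ell^{2d-1}$ and $E(X)\le\ell$. If $\zeta$ has constant length, then $E(Y)\le(d+1)\ell^d$.*

*Proof.* We may assume $\operatorname{Card}\mathcal A=d$. For a non-empty prefix $w$ of $X$, let $\sim_w$ be the equivalence relation on the $2d$ symbols $a^-,a^+$ generated by $a^+\sim b^-$ for the factors $ab$ of $w$. Put $m_0=1$, and let $m_1<\dots<m_e$ be the lengths at which the relation changes. Then $e\le2d-1$.

Suppose $\sim_{\zeta(w)}$ equals $\sim_w$. Then $\zeta(w)$ has no new letter, so $w$ contains all letters. The map
$$a^+\mapsto(\text{last letter of }\zeta(a))^+,\qquad b^-\mapsto(\text{first letter of }\zeta(b))^-$$
preserves $\sim_w$, and the two-letter factors of each $\zeta(a)$ give related symbols. By induction, the relation never changes again. Hence $m_{i+1}\le\ell m_i$.

If the $m$-th letter of $X$ is a first occurrence, then both $m$ and $m+1$ are among the $m_i$. So $d$ of the steps add $1$, and each of the at most $d-1$ others multiplies by at most $\ell$. Therefore $m_e\le(d+1)\ell^{d-1}$.

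Let $v^k$ be a prefix of $Y$ with $v$ primitive, and let $n$ be least with $I_n\ge|v|$. Suppose $k|v|\ge m_eS_n$. Each $\phi\zeta^n(a)$ then occurs in $v^\omega$, at a position that is unique modulo $|v|$. Assign its initial and final positions modulo $|v|$ to $a^-$ and $a^+$. This assignment is constant on the classes of the final relation, which forces $Y=v^\omega$. So $k|v|<m_eS_n$. We conclude with $S_n\le\ell^d|v|$, or with $S_n\le\ell|v|$ for constant length.

Finally, suppose $v^{\ell+1}$ is a prefix of $X$, with $v$ primitive. Then $\zeta(v)^{\ell+1}$ is a prefix too. By the theorem of Fine and Wilf, $\zeta(v)$ is a power of $v$. Then $X=v^\omega$, which is excluded. ∎

Theorem 2.2 now follows from Theorem 2.1 and Section 3. It remains to prove the upper bound of Theorem 2.1.

### 4.2. Return words over short prefixes

The next lemma is the usual passage from a grammar to a string attractor [11]. A *cut* is a place between two consecutive letters.

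**Lemma 4.3.** *For each $m\ge1$ there is a set of at most $\Pi$ cuts of $Y$ such that every factor with length in $(m,2m]$ has an occurrence across one of them. The same holds for $X$.*

*Proof.* Given such a factor, take $k$ least such that it occurs in some $\phi\zeta^k(a)$. It crosses one of the fewer than $\ell$ cuts between the blocks $\phi\zeta^{k-1}(b)$ of this word. We have $S_k>m$ and $I_{k-1}<2Km$, which leaves at most $\Pi$ values of $k$. It suffices to fix one occurrence of each of the corresponding words $\phi\zeta^k(a)$. ∎

**Proposition 4.4.** *The prefixes of $Y$ of length at most $m$ give at most $\Pi E(Y)\log(2m)$ derived sequences. Moreover, $\operatorname{Card}\mathcal H_{X,\alpha}\le\Pi$.*

*Proof.* A prefix that is not right special has the same derived sequence as the next prefix. So it is enough to bound by $\Pi E(Y)$ the number of right special prefixes $u$ with $k\le|u|<2k$.

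For each such $u$, choose a factor $ub$ that is not a prefix, and an occurrence $i$ of $ub$ across a cut given by Lemma 4.3. The integer $i$ determines $u$. It is an occurrence of $Y_{[0,k)}$ at distance at most $2k$ before the cut. Two occurrences of $Y_{[0,k)}$ at distance $q\le k$ give a prefix of length $k+q$ and period $q$, so $q\ge k/E(Y)$. Each cut thus accounts for at most $2E(Y)+1$ prefixes.

The words $r\alpha$, with $r\in\mathcal H_{X,\alpha}$, have length at most $K+1$. Each cut of $X$ is crossed by only one of them. Apply Lemma 4.3 to at most $\Pi$ dyadic ranges. ∎

### 4.3. Placing the sequence on the real line

Fix $L:\mathcal A\to\mathbb Q(\lambda)$, positive and of height at most $\Pi$, such that its additive extension satisfies $L\circ\zeta=\lambda L$. We first transport these lengths to return words of $Y$.

Put $R=\mathcal H_{X,\alpha}$. The substitution $\zeta$ induces a substitution $\sigma$ on $R$, which fixes the decomposition $x\in R^{\mathbb N}$ of $X$. Put $u_n=\phi\zeta^n(\alpha)$. For $r\in R$, let $f_n(r)$ be the decomposition of $\phi\zeta^n(r)$ into return words over $u_n$. These return words have length between $|u_n|/K$ and $K|u_n|$. Hence $|f_n(r)|\le e^\Pi$ for every $n$.

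**Lemma 4.5.** *For some $n\le\Pi$, the elements of $\mathcal H_{Y,u_n}$ can be given real lengths, all at least $e^{-\Pi}$, so that each $f_n(r)$ has total length $L(r)$.*

*Proof.* Write $[w]$ for the vector of letter counts of a word $w$. Over $\overline{\mathbb Q}$, put
$$V_n=\Big\{\sum_rc_r[r]\ :\ \sum_rc_r[f_n(r)]=0\Big\}\subset\overline{\mathbb Q}^{\mathcal A}.$$
Return words over $u_{n+1}$ are products of return words over $u_n$. So $f_n\sigma$ factors through $f_{n+1}$, and $MV_{n+1}\subset V_n$. The positive form $a\mapsto|\zeta^n(a)|$ vanishes on $V_n$. Hence $V_n$ does not contain the positive eigenvector $e$ of $M$.

Suppose $L$ vanishes on none of $V_0,\dots,V_k$. We show that $k\le\Pi$. Take a basis $(e_j)$ of $\ker L$ in which $M$ is upper triangular, with diagonal entries $\mu_j$. The vectors $e$ and $e_j$ can be chosen of height at most $\Pi$, by using bases of the kernels of the powers of $M-\mu$ for the eigenvalues $\mu$.

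For $n\le k$, let $i=i(n)\ge1$ be least such that $V_n$ contains a vector $e+\sum_{j\le i}\gamma_je_j$. By minimality, $\gamma_i$ is non-zero and is the same for all such vectors. Call it $\gamma(n)$. By Cramer's rule its height is at most $\Pi$.

Applying $M/\lambda$ gives $i(n)\le i(n+1)$. In case of equality it gives $\gamma(n)=(\mu_i/\lambda)\gamma(n+1)$. Then $0<|\mu_i/\lambda|<1$, so $\mu_i/\lambda$ has height at least $1/\Pi$. Consequently $i(n)$ cannot stay constant for more than $\Pi$ steps, and $k\le\Pi$.

So $L$ vanishes on $V_{n'}$ for some $n'\le\Pi$. The system $L'(f_{n'}(r))=L(r)$, $r\in R$, is therefore solvable for an additive function $L'$. It has at most $\Pi$ equations, so we can set all but $\Pi$ unknowns to zero and obtain $|L'|\le e^\Pi$ on $\mathcal H_{Y,u_{n'}}$.

For $n>n'$, a return word over $u_n$ decomposes as a factor of $f_{n'}(x)$. This factor consists of at least $\lambda^{n-n'}e^{-\Pi}-2$ complete blocks $f_{n'}(r)$ and at most two partial blocks. Each complete block contributes at least $e^{-\Pi}$ to $L'$, and each partial block at least $-e^\Pi$. So $L'\ge1$ on $\mathcal H_{Y,u_n}$ for some $n\le\Pi$. The lengths $\lambda^{n'-n}L'$ have the required property. ∎

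We now define two *models*. Each consists of an alphabet $R$ of size at most $\Pi$, a substitution $\sigma$ with fixed point $x$, and a function $y:\mathbb R\to\mathbb N$. In both, $L$ is rescaled so that $\max_RL=1$, and we put $\xi_i=L(x_{[0,i)})$.

**The fixed point model**, for $Y=X$. Take $R=\mathcal A$, $\sigma=\zeta$, $x=X$ and $m_0=0$. Regard the letters as positive integers. Put $y(\xi_i)=X_i$, and $y=0$ elsewhere.

**The general model.** Take $R,\sigma,x,n$ as in Lemma 4.5, and put $m_0=|u_n|$. Lay the successive return words $c$ of $Y$ over $u_n$ along $[0,\infty)$, with the lengths given by the lemma. Let $\varepsilon$ be the least ratio of such a length to $|c|$. In the interval of $c$, write the last $|c|$ letters of $cu_n$ at distances $0,\varepsilon,\dots,(|c|-1)\varepsilon$ from the left end, and mark the first of them. The function $y$ codes these marked or unmarked letters by positive integers, and vanishes elsewhere.

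In both models, $x$ is linearly recurrent with constant at most $e^\Pi$. The support $0=t_0<t_1<\cdots$ of $y$ has gaps between $e^{-\Pi}$ and $1$, and $t_i$ carries the letter $Y_{m_0+i}$. On the *tile of level $k$*, namely $[\lambda^k\xi_i,\lambda^k\xi_{i+1})$, the function $y$ depends up to translation only on $x_i$.

We say that $y$ *agrees with shift $\tau$* on a set if $y(v)=y(v+\tau)$ there. An *occurrence* of a real number $U>0$ is a $\tau\ge0$ such that $y$ agrees with shift $\tau$ on $[0,U)$. Cutting $y$ at these occurrences, and numbering the pieces by first appearance, gives a sequence $\mathcal D(U)$.

**Lemma 4.6.**

1. *There is $K_1\le e^\Pi$, $K_1\ge1$, such that $y$ never agrees with a shift $\tau>0$ on a subinterval of $[0,\infty)$ of length $K_1(\tau+1)$.*
2. *Let $t_{k-1}<U\le t_k$ and $u=Y_{[0,m_0+k)}$. The occurrences of $U$ are the $t_i$ such that $u$ occurs at $i$, and $\mathcal D(U)=\mathcal D_u(Y)$.*
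3. *In the general model there is $k_0\le\Pi$ such that, for $k\ge k_0$, all tiles of level $k$ carry the same initial segment of length $\lambda^ke^{-\Pi}$.*

*Proof.* Agreement on a length $T$ gives a factor of $Y$ of length at least $T-1$ and period at most $e^\Pi\tau$. So 1 follows from Lemma 4.1.

Claim 2 is clear in the fixed point model. In the general model, $t_i$ is marked exactly when $Y_{[0,m_0)}$ occurs at $i$. In that case the word $Y_{[i,i+m_0+k)}$ determines the marks and the differences $t_{i+j}-t_i$ for all $j\le k$. Thus an occurrence of $u$ gives agreement on $[0,t_k)$, and equal return words give equal pieces. The converses are obtained by reading the first mark and the letters.

For 3, choose $k_0\le\Pi$ such that $\zeta^{k_0}(\alpha)$ begins with $x_0\alpha$. Then every $\sigma^{k_0}(r)$ begins with $x_0$. ∎

## 5. Series attached to a substitution

Let $\mathbb H$ be the field of Hahn series $\sum c_tz^t$, with rational coefficients and well-ordered support in $\mathbb R$. We write $\operatorname{val}$ for the least exponent. A *polynomial* here means a finite sum with integer coefficients and real exponents, and $\deg$ is its largest exponent.

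The field $\mathbb H$ is spherically complete. We write norms additively and use two standard consequences [17]. On a finite-dimensional $\mathbb H$-space, two norms differ by a bounded function, and the distance from a vector to a subspace is attained.

Fix one of the models. Let $V$ be the $\mathbb H$-space with basis $R$. The valuation of a vector is the least valuation of its coordinates. Define an additive map $\Phi:V\to V$ by
$$\Phi\big(c(z)\,r\big)=c(z^\lambda)\sum_{\sigma(r)=wr'w'}z^{L(w)}\,r'.$$
Let $\theta:V\to\mathbb H$ be the linear form such that $\theta(r)$ records $y$ on a tile of level $0$ and letter $r$, translated to the origin. With $w_{i,j}=\sum_{i\le k<j}z^{\xi_k}x_k$, we have
$$\theta\Phi^nw_{i,j}=\sum_{\lambda^n\xi_i\le v<\lambda^n\xi_j}y(v)\,z^v.\tag{1}$$

### 5.1. The periods

Since $\operatorname{val}\Phi w\ge\lambda\operatorname{val}w-\lambda$, the limit
$$\nu(w)=\lim_n\lambda^{-n}\operatorname{val}\Phi^nw$$
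exists in $\mathbb R\cup\{+\infty\}$. It is a seminorm, and $\nu(\Phi w)=\lambda\nu(w)$.

Consider the $\mathbb Q$-space $G=\{\nu\ge0\}/\{\nu>0\}$. An $\mathbb H$-linear relation between vectors of $\{\nu\ge0\}$, scaled so that the least valuation of its coefficients is $0$, gives a non-trivial relation in $G$. Hence $\dim G\le\operatorname{Card}R$.

The map $\Phi$ induces an invertible linear map $C$ of $G$. Let $p_+$ be the least common multiple of the orders of the roots of unity among its eigenvalues. Define $p_-$ in the same way after replacing $z^{L(w)}$ by $z^{-L(w)}$ in $\Phi$. All arguments of this section apply to both signs.

**Lemma 5.1.** *In the fixed point model, $p_\pm\le H(d)$. In the general model, $\operatorname{lcm}(p_+,p_-)\le H(d)^4$.*

*Proof.* In the first case $\dim G\le d$.

In the second, define the linear map $\pi:V\to\mathbb H^{\mathcal A}$ by $\pi(r)=\sum_iz^{L(r_{[0,i)})}r_i$. It intertwines the operators attached to $\sigma$ and $\zeta$. So the image $G_0$ of $\ker\pi\cap\{\nu\ge0\}$ in $G$ is invariant under $C$. Scaling relations as above gives $\dim G/G_0\le d$.

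Let $q\le H(d)^2$ be the least common multiple of the cycle lengths of the first-letter and last-letter maps of $\zeta$. It suffices to prove that $C^q$ is the identity on $G_0$. Indeed, each of $p_\pm$ then divides the product of $q$ and an integer at most $H(d)$.

For $n\ge d$, every block $\zeta^n(a)$ contains $\alpha$. In $\zeta^n(r\alpha)$, a return word runs either between two letters $\alpha$ of one block, or from the last $\alpha$ of a block to the first $\alpha$ of the next. If $w\in\ker\pi$, the contributions of the first kind to $\Phi^nw$ cancel.

Consider a contribution of the second kind, at a junction $ab$. The return word, and its position relative to the junction, depend only on the last letter of $\zeta^{n-d}(a)$ and the first letter of $\zeta^{n-d}(b)$. So, for large multiples $n$ of $q$,
$$\Phi^nw=\sum_jc_j(z^{\lambda^n})\,z^{-s_j}r_j,$$
where the $c_j\in\mathbb H$ and the distinct pairs $(s_j,r_j)$ do not depend on $n$.

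For large $n$ the leading terms of the summands cannot cancel, so $\nu(w)=\min_j\operatorname{val}c_j$. For $\Phi^qw-w$ the coefficients are $c_j(z^{\lambda^q})-c_j(z)$. They have positive valuation when $\nu(w)\ge0$. ∎

From now on we put:

* $P=H(d)$ and $p=p_+$ in the fixed point model;
* $P=H(d)^4$ and $p=\operatorname{lcm}(p_+,p_-)$ in the general model.

### 5.2. Valuations along an orbit

**Proposition 5.2.** *For every $h\ge P$ there is $n_0\le h\Pi$ with the following property. Let $\theta',\theta''$ be linear forms on $V$ whose coefficients are polynomials with exponents in $[-e^h,e^h]$. Let $w',w''\in V$ have polynomial coordinates whose exponents lie in $\mathbb Q(\lambda)$ and have height at most $h$. Put*
$$s_n=\theta'\Phi^nw'+\theta''\Phi^nw''.$$
*In each residue class modulo $p_+$, either $s_n=0$ for all $n\ge n_0$, or*
$$\operatorname{val}s_n=a\lambda^n+b\quad\text{for all }n\ge n_0,$$
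*where $a\in\mathbb Q(\lambda)$ has height at most $h\Pi$ and $|b|\le\lambda^{n_0}/2$. The same holds for $\deg s_n$ and residue classes modulo $p_-$.*

The exponents of $\theta'$ and $\theta''$ are arbitrary real numbers, and $n_0$ does not depend on the size of the integer coefficients. We shall need this uniformity.

*Proof.* Replacing $z$ by $1/z$ reduces the second statement to the first. We work in $W=V\oplus V$, of dimension $D\le\Pi$, with $\vartheta=\theta'\oplus\theta''$. Put $\Psi=\Phi^{p_+}$ and $\rho=\lambda^{p_+}$, and let $F$ be the automorphism $z\mapsto z^\rho$. For the class of $j<p_+$, put $w=\Phi^j(w',w'')$. Its exponents have height at most $h\Pi$, and we must study $\vartheta\Psi^nw$.

*Step 1: a second seminorm.* The maps $\vartheta_n=F^{-n}\vartheta\Psi^n$ are linear forms. Their coefficients are polynomials with exponents bounded by $e^h+1$ in absolute value. There is therefore a relation
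$$\sum_{i=i_0}^{i_1}b_i\vartheta_i=0,\qquad i_1\le D,\quad b_{i_0}b_{i_1}\ne0,$$
whose coefficients are minors, with exponents bounded by $D(e^h+1)$. It gives $\sum_iF^{-n}(b_i)\vartheta_{n+i}=0$ for all $n\ge0$. If $i_0=i_1$, then $\vartheta_n=0$ for $n\ge D$, and we are done.

Otherwise put $m_n(v)=\min_{i_0\le i<i_1}\operatorname{val}\vartheta_{n+i}(v)$. Solving the relation for its first and for its last term shows that $m_n(v)$ and $m_{n+1}(v)$ are both infinite, or differ by at most $2D(e^h+1)\rho^{-n}$.

So $\omega=\lim m_n$ exists. It is a seminorm with $\omega\circ\Psi=\rho\,\omega$ and $\omega\ge\nu$. Summing the errors gives $B\le e^{h\Pi}$ such that, for all $v\in W$,
$$\operatorname{val}\vartheta\Psi^nv\ge\rho^n\omega(v)-B\quad\text{for all }n\ge D,\tag{2}$$
$$\operatorname{val}\vartheta\Psi^nv\le\rho^n\omega(v)+B\quad\text{for infinitely many }n.\tag{3}$$

*Step 2: heights.* Let $v$ have polynomial coordinates with exponents in $\mathbb Q(\lambda)$ of height at most $h\Pi$, and suppose $\omega(v)$ is finite. There is a non-trivial relation $\sum_{i\le D}a_i\Psi^iv=0$ whose coefficients are minors. Their exponents have height at most $h\Pi$. The minimum of $\operatorname{val}a_i+\rho^i\omega(v)$ is attained at two indices $i\ne i'$. Hence
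$$\omega(v)=\frac{\operatorname{val}a_i-\operatorname{val}a_{i'}}{\rho^{i'}-\rho^i}$$
lies in $\mathbb Q(\lambda)$ and has height at most $h\Pi$.

*Step 3: comparison of the seminorms.* Put $Z=\{\omega=\infty\}$ and $Z_0=\{\nu=\infty\}\subset Z$. The semilinear map $\Psi$ is injective on $Z/Z_0$, hence bijective. So the quotient norm
$$\nu'(v)=\max_{v'\in Z}\nu(v+v')$$
on $W/Z$ satisfies $\nu'\circ\Psi=\rho\nu'$. The difference $\omega-\nu'$ is bounded and is multiplied by $\rho$ under $\Psi$. Therefore $\omega=\nu'$.

Let $\chi$ be the characteristic polynomial of $C^{p_+}$. Then $\chi(0)\ne0$, and no root of unity other than $1$ is a root of $\chi$. If $\omega(v)=0$, choose $v'\in Z$ with $\nu(v+v')=0$. By the Cayley–Hamilton theorem, $\nu(\chi(\Psi)(v+v'))>0$. Hence $\omega(\chi(\Psi)v)>0$.

*Step 4: convergence.* If $\omega(w)=\infty$, we conclude by (2). Otherwise put $v=z^{-\omega(w)}w$ and $A_n=\vartheta\Psi^nv$.

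The coefficients of $A_n$ are integers bounded independently of $n$. Indeed, $A_n$ is a fixed integer combination of translates of polynomials $\vartheta\Psi^nr$, where $r$ is a basis vector. The letters of $\Psi^nr$ are spaced by at least $\min_RL$, so boundedly many of them contribute to any given exponent.

By Step 3 and (2), $\operatorname{val}\sum_i\chi_iA_{n+i}\to\infty$. Fix $T$. From some index on, the coefficients of all $z^t$ with $t\le T$ satisfy the recurrence with polynomial $\chi$. A bounded integer solution of this recurrence is periodic from that same index, because $\chi(0)\ne0$. It is then constant, by the condition on the roots. So $\operatorname{val}(A_{n+1}-A_n)\to\infty$.

By (3), this gives $\omega(\Psi v-v)>0$. By Step 2 and Liouville's inequality, $\omega(\Psi v-v)\ge e^{-h\Pi}$. Now (2) gives $\operatorname{val}(A_{n+1}-A_n)>B$ as soon as $p_+n$ exceeds a bound $h\Pi$. By (2) and (3), $|\operatorname{val}A_n|\le B$ for some such $n$. Hence $\operatorname{val}A_n$ has the same value $b$ for all such $n$, and
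$$\operatorname{val}\vartheta\Psi^nw=\omega(w)\rho^n+b .$$
Take $a=\lambda^{-j}\omega(w)$, and enlarge $n_0$ so that $\lambda^{n_0}\ge2B$. ∎

## 6. The upper bound

We call *scaling* a function $k\mapsto a\lambda^k+b$, where $a\in\mathbb Q(\lambda)$ has height at most $P\Pi$, and $b$ is real with $|b|\le e^{P\Pi}$. The scalings below come from a bounded number of successive applications of Proposition 5.2, so one exponent in $\Pi$ serves for all of them.

By Liouville's inequality, the following hold at all levels $k,k'$ beyond a bound $P\Pi$.

* **(S1)** Every scaling $t$ satisfies $|\lambda^{-k}t(k)-\lambda^{-k'}t(k')|\le1$.
* **(S2)** A sum of at most four scalings, with signs, has the same sign (possibly zero) at $k$ and at $k'$.

The theorem rests on the next statement, which moves a repetition from one level to another.

**Proposition 6.1.** *There is $\kappa$ with $2\le\kappa\le e^\Pi$ such that, for each $T\le e^\Pi$, the following holds for some $n_1\le P\Pi$. Let $n,m\ge n_1$ with $m=n\pm p$. Suppose $y$ agrees with shift $\tau$ on $[v_0,t)$ but not at $t$, where*
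$$0\le v_0\le T\lambda^n,\qquad0<\tau\le T\lambda^n,\qquad t-v_0\ge\kappa\lambda^n.$$
*Then $\tau$ and $t$ are the values at $n$ of scalings $\tau(\cdot)$ and $t(\cdot)$ such that $y$ agrees with shift $\tau(m)$ on $[\lambda^{m-n}v_0+\lambda^m,\,t(m))$ but not at $t(m)$. If $v_0=0$, it agrees on $[0,t(m))$.*

*Proof of Theorem 2.1, assuming Proposition 6.1.* Call $U$ *maximal* if it has an occurrence $\tau_*$ with $y(U)\ne y(U+\tau_*)$. By Lemma 4.6, the maximal $U$ are the $t_k$ that correspond to right special prefixes. They give all derived sequences on prefixes longer than $m_0$. By Lemma 4.1, one can take $\tau_*\le e^\Pi(U+1)$.

Let $U$ be the least maximal number giving a certain derived sequence. We show that $U\le e^{P\Pi}$. Assume $U\ge\kappa+1$, and define $n$ and $m$ by
$$(\kappa+1)\lambda^n\le U<(\kappa+1)\lambda^{n+1},\qquad m=n-p .$$
Let $w$ be the shortest prefix of $x$ with $L(w)\ge(\kappa+1)\lambda+1$. Choose an occurrence $I\le e^\Pi$ of $w$ such that $\tau_*\le\lambda^n\xi_I$ and all return words over $w$ appear in the decomposition of $x_{[0,I)}$. Put $T=\xi_I$. It suffices to show that $m<n_1$, where $n_1$ is also taken large enough for (S1) and (S2). Suppose the contrary.

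Proposition 6.1, applied to $\tau_*$, makes $U$ the value at $n$ of a scaling $U(\cdot)$. The number $U(m)$ is maximal. It is smaller than $U$, because the leading coefficient of $U(\cdot)$ is positive. For $k\in\{n,m\}$ we have $\kappa\lambda^k\le U(k)\le\lambda^kL(w)$.

By Proposition 6.1 and (S2), the occurrences of $U(n)$ in $[0,T\lambda^n]$ are sent, in strictly increasing order, to occurrences of $U(m)$ in $[0,T\lambda^m]$. The same holds with $n$ and $m$ exchanged. The two lists therefore have the same size, and both are given by scalings
$$0=\tau_0(k)<\tau_1(k)<\dots<\tau_J(k)=T\lambda^k .$$
If $w$ occurs at $i\le I$, then $\lambda^k\xi_i$ belongs to the list. By (S2), it has the same rank at both levels.

The pieces of ranks $i<j<J$ are equal at level $k$ exactly when $y$ agrees with shift $\tau_j(k)-\tau_i(k)$ on
$$[\tau_i(k),\ \tau_{i+1}(k)+U(k)).$$
Suppose this holds at one level. Proposition 6.1, (S1) and (S2) give it at the other level $k'$, except possibly on an initial segment of length $2\lambda^{k'}$. On that segment it holds because $\tau_i(k')$ and $\tau_j(k')$ are occurrences of $U(k')$. So $\mathcal D(U(n))$ and $\mathcal D(U(m))$ have the same first $J$ letters.

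Since $U(k)\le\lambda^kL(w)$, each $\mathcal D(U(k))$ is the image of $\mathcal D_w(x)$ under a morphism. This morphism can be read from the first $J$ letters and the ranks of the points $\lambda^k\xi_i$ above. The two morphisms are thus equal, and $\mathcal D(U(m))=\mathcal D(U)$. This contradicts the choice of $U$.

Hence every derived sequence of $Y$ is obtained on a prefix of length at most $e^{P\Pi}$. Proposition 4.4 gives $N(Y)\le P\,\Pi\,E(Y)$. ∎

It remains to prove Proposition 6.1. By Lemma 4.6, $t\le v_0+K_1(\tau+1)$. Once $\kappa$ is chosen, we fix an index $Q\le e^\Pi$ with
$$\xi_Q\ge10\big((K_1+1)(T+1)+\kappa\big).$$
Truncating the series (1) at the index $Q$ then affects none of the positions considered below.

### 6.1. The case of a fixed point

A morphism is *elementary* if it does not factor through an alphabet smaller than its source alphabet. We use a theorem of Karhumäki, Maňuch and Plandowski [10] (see also [1]): *a non-periodic two-sided sequence has at most one factorization into images of letters under an elementary morphism*. The reduction to this case follows [8] and [1].

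**Lemma 6.2.** *In the fixed point model there is $\kappa\le e^\Pi$ with the following property. If $y$ agrees with shift $\tau>0$ on $[v_0,v_0+\kappa\lambda^n)\subset[0,\infty)$, then $\tau=\lambda^n(\xi_{i'}-\xi_i)$ for some $i,i'$ such that $\lambda^n\xi_i$ lies in this interval.*

*Proof.* If $\zeta$ is not elementary, write $\zeta=f'f$ through a smaller alphabet, with $f,f'$ non-erasing and every letter used by $f$. Replace $\zeta$ by $ff'$, and repeat. After $k<d$ steps we obtain an elementary $\eta$ and non-erasing morphisms $F,F'$ with
$$F'F=\zeta^k,\qquad FF'=\eta^k,\qquad\eta F=F\zeta .$$
The sequence $Z=F(X)$ is fixed by $\eta$. It has no $K$-th power, since $F'(Z)=X$. All letters occur in it, so $|\eta^j(c)|\le\ell^kS_j\le e^\Pi\lambda^j$.

Consider two occurrences of a word in $Z=\eta(Z)$. At each position of the word record, for both occurrences, the letter whose image covers it and the rank in that image. This is a path in a graph with $A\le e^\Pi$ vertices, whose paths are the pairs of factorizations of a common word.

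Suppose the two records differ at distance more than $(K+2)A$ from both ends. Repeating a cycle near each end extends the middle of the path to a two-sided path. By the quoted theorem its label is periodic, and its left tail shows that it has a period at most $A$. The middle then contains a $K$-th power, which is impossible. So the two factorizations coincide except within $e^\Pi$ letters of the ends.

Apply $F$ to the two occurrences in $X$ given by the hypothesis, and desubstitute $n+k$ times in this way. The total length lost at the ends is at most $e^\Pi\lambda^n$. For a suitable $\kappa$, the two occurrences therefore have an $\eta^{n+k}$-cut at the same relative position. For a prefix $w$ of $Z$ we have $\eta^{n+k}(w)=F\zeta^n(F'w)$, and $F'w$ is a prefix of $X$. So these cuts come from $\zeta^n$-cuts of $X$ at the same relative position. ∎

*Proof of Proposition 6.1 in the fixed point model.* Take $i,i'$ from the lemma. Put $a=\xi_{i'}-\xi_i$ and $\tau(k)=a\lambda^k$. By (1), the first disagreement from $\lambda^k\xi_i$ onwards is at
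$$t(k)=\operatorname{val}\theta\Phi^k(z^{-a}w_{i',Q}-w_{i,Q}).$$
By Proposition 5.2, this is a scaling on the class of $n$ modulo $p_+$.

Let $j\le i$ be least with $\lambda^n\xi_j\ge v_0$. Agreement on $[\lambda^k\xi_j,\lambda^k\xi_i)$ means that $\zeta^k(X_{[j,i)})$ is a suffix of $\zeta^k(X_{[0,i')})$. This property holds at $k=n$ and passes from $k$ to $k+1$. It is also equivalent to
$$\deg\theta\Phi^k(z^{-a}w_{0,i'}-w_{0,i})<\lambda^k\xi_j .$$
By Proposition 5.2 and (S2), its truth is periodic in $k\ge n_1$. It therefore holds for all $k\ge n_1$, and in particular for $k=m$. Finally, $\lambda^m\xi_j\le\lambda^{m-n}v_0+\lambda^m$, and $j=0$ when $v_0=0$. ∎

### 6.2. The case of a primitive substitutive sequence

After a projection, two occurrences need not have a common cut. We use instead two places where the offset between their cuts is the same.

**Lemma 6.3.** *There is $\kappa_0\le e^\Pi$ with the following property. Suppose $y$ agrees with shift $\tau>0$ on $[v_0,v_0+\kappa_0\lambda^n)\subset[0,\infty)$. Then there are $i<j$ and $i'<j'$ such that*
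$$\xi_j-\xi_i=\xi_{j'}-\xi_{i'}=:\gamma,\qquad v_0\le\lambda^n\xi_i,\qquad0\le\lambda^n(\xi_{i'}-\xi_i)-\tau<\lambda^n.$$
*Moreover, the least $\mu\ge\lambda^n\xi_i$ with $y(\mu)\ne y(\mu+\lambda^n\gamma)$ satisfies*
$$\lambda^n(\xi_i+2)\le\mu<v_0+\lambda^n(\kappa_0-\gamma).$$

*Proof.* For each $i$ with $\lambda^n\xi_i\ge v_0$, let $i'$ be least such that $o_i=\lambda^n(\xi_{i'}-\xi_i)-\tau\ge0$. Then $o_i<\lambda^n$.

Choose $k\le e^\Pi$ such that any $k$ letters of $R$ have total length at least $2K_1+3$. By linear recurrence, $x$ has at most $e^\Pi$ factors of length $k$. So among the first $e^\Pi$ of these indices there are $i<j$ with
$$x_{[i,i+k)}=x_{[j,j+k)},\qquad x_{[i',i'+k)}=x_{[j',j'+k)}.$$
If $\kappa_0$ is large enough, then for $0\le v\le2K_1\lambda^n$,
$$y(\lambda^n\xi_i+o_i+v)=y(\lambda^n\xi_{i'}+v)=y(\lambda^n\xi_{j'}+v)=y(\lambda^n\xi_j+o_j+v)=y(\lambda^n\xi_i+o_j+v).$$
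Lemma 4.6(1) forces $o_i=o_j$, which gives the common difference $\gamma$. The lower bound on $\mu$ comes from the choice of $k$. The upper bound follows, for a suitable $\kappa_0$, from $\mu\le\lambda^n\xi_i+K_1(\lambda^n\gamma+1)$. ∎

*Proof of Proposition 6.1 in the general model.* Put $\kappa=K_1(\kappa_0+1)+\kappa_0+5$, and apply Lemma 6.3. Let $s<v_0$ be the last point before $v_0$ where $y$ disagrees with shift $\tau$. It exists because $y(-\tau)=0\ne y(0)$.

*Step 1: the shift is a scaling.* By the agreement, $\mu+\tau$ is the first point from $\lambda^n\xi_{i'}$ onwards where $y$ disagrees with shift $\lambda^n\gamma$. Hence
$$\tau=\operatorname{val}\theta\Phi^n(w_{i',Q}-z^{-\gamma}w_{j',Q})-\operatorname{val}\theta\Phi^n(w_{i,Q}-z^{-\gamma}w_{j,Q}).$$
By Proposition 5.2, $\tau$ is the value at $n$ of a scaling $\tau(k)=a\lambda^k+b$. We keep this scaling for the rest of the proof, and put
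$$\Delta_k(v)=y(v+\tau(k))-y(v).$$

*Step 2: $\Delta_m$ is periodic.* Put
$$A_k=z^{-b}\,\theta\Phi^k\big(z^{-a}(w_{i',Q}-z^{-\gamma}w_{j',Q})\big)-\theta\Phi^k(w_{i,Q}-z^{-\gamma}w_{j,Q}).$$
Define $A'_k$ by the same formula, with each $w_{e,Q}$ replaced by $w_{0,e}$. Below the truncation, the coefficient of $z^v$ in $A_k+A_k'$ is
$$\Delta_k(v)-\Delta_k(v+\lambda^k\gamma).$$

The exponents of $A_n$ are at least $\lambda^n\xi_i$. Those of $A'_n$ are smaller than $\lambda^n\xi_i$. Indeed, any other exponent $v$ of $A'_n$ would lie in $[\lambda^n\xi_i,\lambda^n\xi_{i'}-\tau)$, where the coefficient is
$$y(v+\tau)-y(v+\tau+\lambda^n\gamma)=y(v)-y(v+\lambda^n\gamma)=0 .$$
It follows that $\deg A'_n=s$ and $\operatorname{val}A_n=t-\lambda^n\gamma$.

Apply Proposition 5.2, with a parameter $h\le P\Pi$ and its threshold $n_0$. It gives scalings $s(\cdot)$ and $t(\cdot)$ such that
$$\deg A_k'=s(k),\qquad\operatorname{val}A_k=t(k)-\lambda^k\gamma\qquad(k=n,m).$$
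Thus $\Delta_m$ has period $\lambda^m\gamma$ on $(s(m),t(m))$, and this periodicity fails at $t(m)$. By (S1), this interval contains
$$J=\lambda^{m-n}v_0+\lambda^m\,[1,\kappa-3].$$
If $v_0=0$, then $s(m)<0$ by (S2). Since $J$ is longer than the period, it now suffices to prove that $\Delta_m=0$ on $J$.

*Step 3: $\Delta_m$ has a much smaller period.* By Lemma 4.6(3), there is $k_2\le\Pi$ such that the tiles of any level $k\ge k_0$ share an initial segment longer than $\kappa_0\lambda^{k-k_2}$. Put
$$k_1=n_0+k_2+p,\qquad B=\kappa_0\lambda^{m-k_1},\qquad n_*=m-n_0-p .$$
Then $B<\lambda^{n_*}\le\min(\lambda^n,\lambda^m)$.

Apply Lemma 6.3 at level $n-k_1$. Repeat Step 2 at the levels $n-k_1$ and $m-k_1$, with the same two shifts $\tau(n)$ and $\tau(m)$. This replaces $a$ by $a\lambda^{k_1}$, and $Q$ by the first index $Q'$ with $\xi_{Q'}\ge\lambda^{k_1}\xi_Q$. All heights remain at most $P\Pi$, so the argument applies for a suitable $n_1\le P\Pi$. We conclude that $\Delta_m$ has a period at most $B$ on $J$.

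*Step 4: $\Delta_m$ vanishes.* Define $y^*(v)=0$ when $y(v)=0$. Otherwise put $y^*(v)=3^e$, where $e\ge0$ numbers the pattern $(y(v+v'))_{0\le v'\le B}$.

By the choice of $k_2$, the restriction of $y^*$ to a tile of level $n_*$ depends only on its letter. So the function $v\mapsto y^*(\lambda^{n_*}v)$ satisfies (1) for a form $\theta^*$ whose exponents lie in $[0,1)$.

The function $y^*$ agrees with shift $\tau$ on $[v_0,t-B)$, and not at $t$. It agrees with shift $\lambda^n\gamma$ on $[\lambda^n\xi_i,\lambda^n(\xi_i+1))$. We can therefore repeat Step 2 with $\theta^*$ and the original indices $i,j,i',j'$, at the levels $n-n_*$ and $m-n_*$. The vectors are unchanged, and $b$ becomes $b\lambda^{-n_*}$. So the same $h$ and $n_0$ serve, and both levels are at least $n_0$. It follows that
$$\Delta^*(v)=y^*(v+\tau(m))-y^*(v)$$
has period $\lambda^m\gamma$ on $J$.

Suppose $\Delta_m$ does not vanish on $J$. By Step 3, it is non-zero somewhere in every interval $[v,v+B]\subset J$. For such $v$, the numbers $y^*(v)$ and $y^*(v+\tau(m))$ are both zero or are different. A difference of two distinct elements of $\{0,1,3,9,\dots\}$ determines both of them. Hence $\Delta^*(v)$ determines $y^*(v)$, and so determines $y(v)$.

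Consequently $y$ agrees with shift $\lambda^m\gamma$ on an interval of length at least
$$(\kappa-5-\kappa_0)\lambda^m=K_1(\kappa_0+1)\lambda^m .$$
Since $\gamma<\kappa_0$, this contradicts Lemma 4.6(1). ∎

This ends the proof of Theorems 2.1 and 2.2.

## 7. Open problems and perspectives

### 7.1. Short images and lower order terms

For $\ell=2$ and $\ell=3$, we only know that $N_{\rm sub}(d,\ell)$ lies between $\ell^{(1+o(1))d}$ and $\ell^{(2+o(1))d}$. By Theorem 2.1, closing this gap amounts to finding the exponential growth rate of the largest possible $E(Y)$.

For $\ell\ge4$, we do not know whether the factor $H(d)^4$ can be removed from Theorem 2.2(1). Proposition 3.3 shows that in Theorem 2.1 it cannot be replaced by $H(d)^{1-\varepsilon}$ for any $\varepsilon>0$.

### 7.2. Arbitrary factors

We have counted derived sequences on prefixes of non-periodic sequences. For derived sequences on arbitrary factors, as in [9], powers located anywhere in the sequence should replace initial powers. What is the optimal exponent in that case?
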